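\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm i}
\title[Asymptotic Kerdock codes in odd dimension]{The first-order
Reed--Muller code in odd dimension lies in an asymptotic Kerdock code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
When $n$ is even, the Kerdock code consists of $2^{n-1}$ cosets of
$\RM(1,n)$ whose mutual distances all equal the covering radius of
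$\RM(1,n)$.  We prove an asymptotic counterpart for odd $n$.  For every
$\varepsilon>0$ there is $c>0$ such that, for all large odd $n$, there
are at least $c\,2^n$ Boolean functions in $n$ variables whose pairwise
sums have nonlinearity at least $2^{n-1}-(1+\varepsilon)2^{n/2-1}$.
Their cosets form a $\Z_4$-linear code.  The coefficient of $2^{n/2-1}$
cannot be lowered below one, and for $1+\varepsilon<\sqrt3$ the number
of functions is optimal up to a constant factor.  The case of two
functions is the Patterson--Wiedemann conjecture, proved by Schmidt,
and we use it as an input.  A colouring of a binary vector space allows
us to replace any Boolean function in odd dimension by an inner product
of two vector-valued functions, with almost the same normalized Walsh
maximum, in such a way that the bound survives all translations of the
two factors.  A quadratic Gauss sum then reproduces one of these
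translates in the Walsh transform of every pairwise sum.
\end{abstract}
\maketitle

\section{Introduction}
The first-order Reed--Muller code $\RM(1,n)$ is the set of affine
functions $\F_2^n\to\F_2$, regarded as words of length $2^n$.  The
\emph{nonlinearity} $\NL(f)$ of a Boolean function $f$ is its Hamming
distance from this code.  Its largest value is the \emph{covering
radius} $\rho(\RM(1,n))$.  Put
\[
 W_f(a)=\sum_{x\in\F_2^n}(-1)^{f(x)+a\cdot x},\qquad
 \mu(f)=2^{-n/2}\max_a|W_f(a)|.
\]
Then
\begin{equation}\label{eq:nl}
 \NL(f)=2^{n-1}-\mu(f)\,2^{n/2-1}.
\end{equation}
Parseval's identity gives $\mu(f)\ge1$.  The functions with $\mu(f)=1$
are called \emph{bent}, and they exist only for even $n$.

The covering radius limits how well $\RM(1,n)$ can be enlarged, because
every new word is within that distance of an old one.  It measures the
cost of adjoining a single coset.  The full problem is to find how many
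cosets can be adjoined at a given distance.  Let $K(n,\lambda)$ be the
largest $K$ for which there are Boolean functions $f_1,\ldots,f_K$ in
$n$ variables with
\begin{equation}\label{eq:family}
 \mu(f_i+f_j)\le\lambda\qquad(i\ne j).
\end{equation}
The union of the cosets $f_i+\RM(1,n)$ then has minimum distance at
least $2^{n-1}-\lambda2^{n/2-1}$.  For even $n$, Kerdock's code
\cite{Kerdock} attains $K(n,1)=2^{n-1}$.  In even dimension, therefore,
exponentially many cosets cost no more distance than one.

For odd $n$ we have $K(n,1)=1$.  The classical substitute for the
Kerdock code is Gold's family $\tr(bx^3)$, $b\in\F_{2^n}$, which attains
$K(n,\sqrt2)=2^n$ \cite{Gold}.  Below $\sqrt2$, even a second coset is
hard to find.  There is none for $n\le7$ \cite{Mykkeltveit}.  Patterson
and Wiedemann \cite{PW} found one for $n=15$, and Kavut and Y\"ucel
\cite{KY} found nine-variable functions of nonlinearity $242$.  Li
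\cite{Li}, Wang, Lou and Wang \cite{WLW}, and Hou, Sabo and Slaughter
\cite{HSS} have recently shown that $242$ is optimal.  In our notation,
\[
 K(9,\lambda)\ge2\quad\Longleftrightarrow\quad
 \lambda\ge 28/\sqrt{512}=1.237\ldots.
\]
Patterson and Wiedemann conjectured, and Schmidt \cite{Schmidt} proved,
that $K(n,\lambda)\ge2$ for every fixed $\lambda>1$ and all large $n$.

We show that the number two in Schmidt's theorem can be replaced by a
constant multiple of $2^n$.
\begin{theorem}[Main theorem]\label{thm:main}
For every $\varepsilon>0$ there is an integer $s$ with the following
property.  For all sufficiently large odd $n$ there is a union
$\mathcal C$ of cosets of $\RM(1,n)$, containing $\RM(1,n)$, whose size
and minimum distance satisfy
\[
 \boxed{|\mathcal C|=2^{2n-s},\qquad
 d(\mathcal C)\ge2^{n-1}-(1+\varepsilon)2^{n/2-1}.}
\]
The code $\mathcal C$ is the Gray image of a $\Z_4$-linear code.
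Moreover, for every fixed $\lambda$ with $1<\lambda<\sqrt3$,
\[
 K(n,\lambda)=\Theta(2^n)
\]
as $n$ tends to infinity through all integers.
\end{theorem}

Direct sums cannot prove this.  If $f_i(x,v)=g_i(x)+\varphi_i(v)$, then
$\mu(f_i+f_j)=\mu(g_i+g_j)\mu(\varphi_i+\varphi_j)$, so the summand of
odd dimension must already contain a family of the required size.  We
instead produce the odd-dimensional function as the sign of a quadratic
Gauss sum.  Such a sign is a quadratic form in the parameters of the
sum, and it appears with a translation of those parameters that we
cannot control.  The following theorem provides functions that tolerate
both restrictions.

\begin{theorem}[Stable quadratic representation]\label{thm:stable}
Let $\varphi_0$ be a Boolean function in an odd number of variables,
and let $\delta>0$.  There are an odd integer $s$, an integer $m$, and
maps $\xi,\eta:\F_2^s\to\F_2^m$ such that
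\[
 \mu\bigl((\xi+a)\cdot(\eta+b)\bigr)\le\mu(\varphi_0)+\delta
 \qquad\text{for all }a,b\in\F_2^m.
\]
\end{theorem}

Every function is an inner product, since
$\varphi_0=\varphi_0\cdot1$, but in that representation a translation
of the second factor gives the zero function.  The content of
Theorem~\ref{thm:stable} is the uniformity in $a$ and $b$.

To prove it, we construct an affine family $(P_c)_{c\in\F_2^e}$ of
Boolean functions.  The member $P_0$ is quadratic and bent.  The other
members have pairwise disjoint Walsh supports, and their Walsh
coefficients are controlled by $\mu(\varphi_0)$.  We separate the
supports with a colouring of a vector space in which every point is the
base point of many affine maps with prescribed colours at all their
other points.  Concatenating the functions $P_c$ gives
Theorem~\ref{thm:stable}.  We then insert $\xi$ and $\eta$ into the
linear terms of the Kerdock forms and obtain Theorem~\ref{thm:main}.

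Several ingredients are classical.  The quaternary description of the
Kerdock code is due to Nechaev \cite{Nechaev} and to Hammons, Kumar,
Calderbank, Sloane and Sol\'e \cite{HKCSS}; we use the $\Z_4$-valued
quadratic forms of \cite{CCKS}.  Our functions $P_c$ are of
Maiorana--McFarland type, and concatenating functions with disjoint
spectra is a standard device \cite{Carlet}.  The colouring is modelled
on the defining property of Nikodym sets.  The upper bound on
$K(n,\lambda)$ is Sidelnikov's fourth-moment argument
\cite{Sidelnikov}.  The closest published result known to us is
Schmidt's extension of his theorem to other finite fields
\cite{SchmidtFF}.  Over $\F_{2^t}$ with $t$ odd, its proof yields any
fixed number of functions satisfying~\eqref{eq:family} for large $n$.
Codes with distance close to half their length, and approximately
unbiased real bases, have also been studied without reference to
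$\RM(1,n)$; see \cite{PMP,YZWF}.  It is the requirement that
$\mathcal C$ contain $\RM(1,n)$ that ties the present problem to the
covering radius.

\section{Walsh and quaternary preliminaries}
We identify each finite binary vector space with a coordinate space and
write $\cdot$ for its dot product.  The quantity $\mu(f)$ does not
depend on the coordinates.  It is unchanged when the input is translated
or an affine function is added.  It is also unchanged when $f(x)$ is
replaced by $f(x)+yz$, where $y$ and $z$ are new variables.

\subsection{Two bounds on Walsh maxima}
The following is the only deep result that we quote.
\begin{theorem}[{Schmidt \cite[Theorem~1]{Schmidt}}]\label{thm:schmidt}
The minimum of $\mu(f)$ over all Boolean functions $f$ in $n$ variables
tends to $1$ as $n\to\infty$.
\end{theorem}

We include the short proof of the known upper bound.
\begin{lemma}[Fourth-moment bound]\label{lem:upper}
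Let $N=2^n$ and $1\le\lambda^2<3-2/N$.  Then
\[
 K(n,\lambda)\le\frac{N(N-\lambda^2)}{(3-\lambda^2)N-2}.
\]
\end{lemma}
\begin{proof}
Let $f_1,\ldots,f_K$ satisfy~\eqref{eq:family}.  Expanding the fourth
power and summing over $a$ gives
\[
 \sum_{i,j}\sum_aW_{f_i+f_j}(a)^4
 =N\sum_{x_1+x_2+x_3+x_4=0}
   \Bigl(\sum_i(-1)^{f_i(x_1)+\cdots+f_i(x_4)}\Bigr)^2.
\]
There are $3N^2-2N$ quadruples whose entries are equal in pairs.  Hence
the right side is at least $N(3N^2-2N)K^2$.  On the left, each term with
$i=j$ is $N^4$.  Each term with $i\ne j$ is at most
$\lambda^2N\cdot N^2$, by Parseval's identity.  Dividing by $KN^2$
gives $(3N-2)K\le N^2+(K-1)\lambda^2N$, as required.
\end{proof}

\subsection{A quadratic form with values in $\Z_4$}
Let $\tr$ be the absolute trace of $\F_{2^k}$.  This field has a basis
over $\F_2$ that is orthonormal for the form $\tr(xy)$ \cite{SL}.  Fix
such a basis, and let $Q(x)\in\Z_4$ be the number of nonzero coordinates
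of $x$, reduced modulo four.  Then
\begin{equation}\label{eq:polar}
 Q(x+y)=Q(x)+Q(y)+2\tr(xy),\qquad Q(x)\equiv\tr(x)\pmod2.
\end{equation}
The congruence holds because $\tr(x^2)=\tr(x)$.  Write $\ii=\sqrt{-1}$.
Summing one coordinate at a time, and using $1-\ii=(1+\ii)\ii^{-1}$, we
obtain
\begin{equation}\label{eq:gauss}
 \sum_{x\in\F_{2^k}}\ii^{Q(x)}(-1)^{\tr(wx)}=(1+\ii)^k\,\ii^{-Q(w)}.
\end{equation}

\begin{lemma}[Embedding an inner product]\label{lem:embed}
If $k\ge7m$, there is an $\F_2$-linear map
$\theta:\F_2^m\times\F_2^m\to\F_{2^k}$ with
$Q(\theta(a,b))=2\,(a\cdot b)$ for all $a,b$.
\end{lemma}
\begin{proof}
Choose $m$ disjoint blocks of seven coordinates.  Put the vector
\[
 a_l(1,1,1,1,0,0,0)+b_l(0,0,0,1,1,1,1)
\]
in the $l$th block, and put zeros outside the blocks.  The $l$th block
has weight $6$ if $a_l=b_l=1$, and weight $0$ or $4$ otherwise.
\end{proof}

\subsection{The Gray map}
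Write a function $G:\Omega\to\Z_4$ as $G=G^{(0)}+2G^{(1)}$ with binary
digits $G^{(0)},G^{(1)}$.  Its \emph{Gray image} is the Boolean function
\[
 \Gamma(G)(\omega,z)=G^{(1)}(\omega)+z\,G^{(0)}(\omega)
\]
on $\Omega\times\F_2$.  Thus $0,1,2,3$ become $00,01,11,10$.  For any
Boolean function $\ell$ on $\Omega$ and any $G':\Omega\to\Z_4$,
inspection of these four words gives
\begin{gather}
 \Gamma(G+2\ell)=\Gamma(G)+\ell,\qquad
 \Gamma(G+1)=\Gamma(G)+G^{(0)}+z,\label{eq:gray-shift}\\
 \sum_{\Omega\times\F_2}(-1)^{\Gamma(G)+\Gamma(G')}
 =2\operatorname{Re}\sum_{\Omega}\ii^{G-G'}.\label{eq:gray-sum}
\end{gather}

\section{A colouring with evenly distributed affine maps}
Fix $e\ge2$, and put
\[
 E=\F_2^e,\qquad E^*=E\setminus\{0\},\qquad M=|E^*|=2^e-1.
\]
Let $Y$ be a finite binary vector space with a colouring
$\tau:Y\to E^*$.  We call an affine map $\pi:E\to Y$ \emph{adapted} if
\[
 \tau(\pi(c))=c\qquad\text{for every }c\in E^*.
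\]
The colour of the base point $\pi(0)$ is unrestricted.  For $y\in Y$,
let $n_0(y)$ be the number of adapted maps with $\pi(0)=y$.  Let
$n_1(y)$ be the number of adapted maps with $\pi(\tau(y))=y$.

\begin{lemma}[An equidistributed colouring]\label{lem:colour}
There are $Y$ and $\tau$ such that
\[
 \max_yn_1(y)<2^e\min_yn_0(y).
\]
In particular, every point of $Y$ is the base point of an adapted map.
\end{lemma}
\begin{proof}
Take $Y=E^L$, where $L$ will be large.  For $y=(y_1,\ldots,y_L)$, let
$\zeta(y)\in\Z/M\Z$ be the number of indices $l$ with $y_l=0$, reduced
modulo $M$.  Let $\tau$ be $\zeta$ followed by a fixed bijection
$\Z/M\Z\to E^*$.

Fix $c_0\in E$ and $y\in Y$.  Choose $\pi$ uniformly among the
$2^{e^2L}$ affine maps with $\pi(c_0)=y$.  Then
\[
 \pi(c_0+d)=(y_1+\Lambda_1d,\ldots,y_L+\Lambda_Ld),
\]
where the $\Lambda_l$ are independent uniform linear maps $E\to E$.  In
the group $H=(\Z/M\Z)^{E^*}$ we therefore have
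\[
 \bigl(\zeta(\pi(c_0+d))\bigr)_{d\in E^*}=X_1+\cdots+X_L,
\]
where $X_l$ is the indicator vector of $\{d\in E^*:\Lambda_ld=y_l\}$.

Each $X_l$ takes the value zero, and each unit vector, with positive
probability.  Indeed, if $y_l\ne0$, the zero map gives the zero vector,
and an invertible map sending $d$ to $y_l$ gives the unit vector at $d$.
If $y_l=0$, an invertible map gives the zero vector, and a map with
kernel $\{0,d\}$ gives the unit vector at $d$.

A nontrivial character $\chi$ of $H$ is different from $1$ on some unit
vector.  Hence $|\mathbb E\,\chi(X_l)|<1$.  There are only finitely many
choices for $\chi$ and $y_l$, so all these numbers are bounded by some
$\gamma<1$ depending only on $e$.  Independence and Fourier inversion on
$H$ give
\begin{equation}\label{eq:equidistribution}
 \bigl|\Pr(X_1+\cdots+X_L=h)-M^{-M}\bigr|\le\gamma^L\qquad(h\in H).
\end{equation}

If $c_0=0$, then $\pi$ is adapted for exactly one value of the sum.  If
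$c_0=\tau(y)$, the colour at $c_0$ is already correct, the colour at $0$
is free, and all other colours are prescribed.  Then $\pi$ is adapted
for exactly $M$ values of the sum.  By~\eqref{eq:equidistribution},
\[
 n_0(y)\ge2^{e^2L}(M^{-M}-\gamma^L),\qquad
 n_1(y)\le2^{e^2L}M(M^{-M}+\gamma^L)
\]
for every $y$.  Since $M<2^e$, the lemma follows for large $L$.
\end{proof}

The strict inequality lets us select the same number of adapted maps at
every base point without using any point too often.

\begin{lemma}[A selection with bounded load]\label{lem:select}
Let $Y$ and $\tau$ be as in Lemma~\ref{lem:colour}.  For every
sufficiently large finite set $T$ there are adapted maps $\pi_{t,y}$,
indexed by $(t,y)\in T\times Y$, such that $\pi_{t,y}(0)=y$ and each set
\[
 I(y')=\{(t,y):\pi_{t,y}(\tau(y'))=y'\},\qquad y'\in Y,
\]
has at most $2^e|T|$ elements.
\end{lemma}
\begin{proof}
Put $m_0=\min n_0$ and $m_1=\max n_1$.  For each $y$, let $\pi_{t,y}$
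run cyclically through the adapted maps with base point $y$ as $t$ runs
through $T$.  An adapted map has only one base point, so it is selected
at most $|T|/m_0+1$ times in all.  Thus
$|I(y')|\le m_1(|T|/m_0+1)$.  This is at most $2^e|T|$ for large $|T|$,
because $m_1/m_0<2^e$.
\end{proof}

\section{An affine family with separated spectra}
Let $\varphi_0$ be a Boolean function in an odd number of variables, and
let $e\ge3$ be odd.  Fix $Y$ and $\tau$ as in Lemma~\ref{lem:colour}.
Choose an odd integer $\sigma>e$, at least the number of variables of
$\varphi_0$, so large that Lemma~\ref{lem:select} applies to
\[
 T=\F_2^{\sigma-e}.
\]
Fix the resulting maps $\pi_{t,y}$.  As $\sigma-e$ is even, we may write
$t=(t',t'')$ with two halves of equal length.

Put $\KK=\F_{2^\sigma}$.  Adding products of new pairs of variables to
$\varphi_0$ gives a function $\varphi:\KK\to\F_2$ with
$\mu(\varphi)=\mu(\varphi_0)$.

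\subsection{Labels and fibres}
Each set $I(y')$ has at most $2^e|T|=|\KK|$ elements.  Choose an
injection $I(y')\to\KK$ for each $y'$.  If $c\in E^*$ and
$y'=\pi_{t,y}(c)$, then $\tau(y')=c$, and so $(t,y)\in I(y')$.  Let
$\kappa_{t,y}(c)\in\KK$ be the image of $(t,y)$ under the injection for
this $y'$.  By construction,
\begin{equation}\label{eq:labels}
 \text{the pair }\bigl(\pi_{t,y}(c),\kappa_{t,y}(c)\bigr)
 \text{ determines }c,\ t\text{ and }y.
\end{equation}

Fix an injective linear map $\iota:E\to\KK$.  For each $j\in E^*$, fix a
linear form $w_j:E\to\F_2$ with $w_j(j)=1$.  Put
\[
 A=Y\times\KK^{E^*},\qquad R=T\times A,
\]
and write $r\in R$ as $r=(t,y,x)$ with $x=(x_j)_{j\in E^*}$.  For each
$c\in E$, including $c=0$, define $p_c:R\to A$ and $g_c:R\to\F_2$ by
\begin{align}
 p_c(r)&=\Biggl(\pi_{t,y}(c),\
   \biggl(\Bigl(1+\frac{\iota(c)}{\iota(j)}\Bigr)x_j
     +w_j(c)\,\kappa_{t,y}(j)\biggr)_{j\in E^*}\Biggr),\label{eq:p}\\
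 g_c(r)&=t'\cdot t''+\sum_{j\in E^*}w_j(c)\,\varphi(x_j).\label{eq:g}
\end{align}
For fixed $r$, both expressions are affine in $c$.  At $c=0$ they reduce
to
\begin{equation}\label{eq:zero}
 p_0(r)=(y,x),\qquad g_0(r)=t'\cdot t''.
\end{equation}

\begin{lemma}[The fibres]\label{lem:fibres}
Let $c\in E^*$ and $a=(y',x')\in A$, and suppose that $p_c^{-1}(a)$ is
nonempty.  Then $\tau(y')=c$.  On this fibre $t$, $y$ and all $x_j$ with
$j\ne c$ are constant, while $x_c$ runs through $\KK$.  The restriction
of $g_c$ to the fibre is $\varphi(x_c)$ plus a constant.
\end{lemma}
\begin{proof}
Suppose $p_c(t,y,x)=a$.  The first component gives $\pi_{t,y}(c)=y'$,
so $\tau(y')=c$.  In the component $j=c$ of~\eqref{eq:p}, the
coefficient of $x_c$ is $1+1=0$, and $w_c(c)=1$.  That component
therefore reads $\kappa_{t,y}(c)=x'_c$.  By~\eqref{eq:labels}, $t$ and
$y$ are determined by $a$.

For $j\ne c$ the coefficient of $x_j$ is nonzero, because $\iota$ is
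injective.  Hence $x_j$ is determined too.  The map $p_c$ does not
depend on $x_c$, so this coordinate is free.  The last assertion follows
from~\eqref{eq:g} and $w_c(c)=1$.
\end{proof}

\subsection{The Walsh transforms}
On the space $U=R\times A$, define
\begin{equation}\label{eq:P}
 P_c(r,u)=u\cdot p_c(r)+g_c(r),\qquad c\in E.
\end{equation}
We have $|U|=2^{\sigma-e}|A|^2$, so $\dim U$ is even.

\begin{proposition}[A bound for the whole family]\label{prop:family}
At every frequency $\omega\in U$,
\begin{equation}\label{eq:l1}
 \boxed{\sum_{c\in E}|W_{P_c}(\omega)|
 \le\bigl(2^{e/2}\mu(\varphi_0)+1\bigr)|U|^{1/2}.}
\end{equation}
\end{proposition}
\begin{proof}
Write $\omega=(\nu,a)$ with $\nu\in R$ and $a=(y',x')\in A$.  Summing
over $u$ in the Walsh transform gives
\begin{equation}\label{eq:MM}
 W_{P_c}(\nu,a)=|A|\sum_{r\in p_c^{-1}(a)}(-1)^{g_c(r)+\nu\cdot r}.
\end{equation}

For $c=0$ the fibre is $T\times\{a\}$, by~\eqref{eq:zero}.  Since
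$t'\cdot t''$ is bent on $T$,
\[
 |W_{P_0}(\nu,a)|=|A|\,|T|^{1/2}=|U|^{1/2}.
\]

For $c\ne0$, Lemma~\ref{lem:fibres} shows that the fibre is empty unless
$c=\tau(y')$.  Thus at most one nonzero $c$ contributes
to~\eqref{eq:l1}.  On its fibre, $\nu\cdot r$ is an affine function of
$x_c$.  The sum in~\eqref{eq:MM} is therefore a Walsh coefficient of
$\varphi$, up to sign, and
\[
 |W_{P_c}(\nu,a)|\le|A|\,2^{\sigma/2}\mu(\varphi)
 =2^{e/2}\mu(\varphi_0)\,|U|^{1/2}.
\]
Adding the two contributions proves the proposition.
\end{proof}

\subsection{The stable representation}
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Choose an odd $e\ge3$ with $2^{-e/2}\le\delta$, and carry out the
construction above.  The space $V=U\times E$ has odd dimension; call it
$s$.  Define
\[
 F(r,u,c)=P_c(r,u)
\]
on $V$.  Each Walsh coefficient of $F$ has the form
$\sum_c\pm W_{P_c}(\omega)$.  Since $|V|^{1/2}=2^{e/2}|U|^{1/2}$,
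Proposition~\ref{prop:family} gives
\begin{equation}\label{eq:muF}
 \mu(F)\le\mu(\varphi_0)+2^{-e/2}\le\mu(\varphi_0)+\delta.
\end{equation}

The value $P_c(r,u)$ is affine in $c$.  Hence there is a map $h:U\to E$
with $P_c=P_0+c\cdot h$.  Together with~\eqref{eq:zero}, this gives
\[
 F=u\cdot(y,x)+t'\cdot t''+c\cdot h(r,u).
\]
Thus $F=\xi\cdot\eta$, where
\[
 \xi=(u,\ t',\ c),\qquad \eta=\bigl((y,x),\ t'',\ h(r,u)\bigr).
\]
Apart from the block $h$, every coordinate of $\xi$ and $\eta$ is a
linear function on $V$.

Let $a$ and $b$ be constant vectors, and let $d\in E$ be the last block
of $a$.  Expanding the product, we find an affine function $\ell$ on $V$
such that
\[
 (\xi+a)\cdot(\eta+b)=F(r,u,c)+d\cdot h(r,u)+\ell=F(r,u,c+d)+\ell.
\]
The right side is a translate of $F$ plus an affine function.  It
therefore satisfies the bound~\eqref{eq:muF}.
\end{proof}

\section{Lifting through the Kerdock forms}
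Let $s$ be odd, and let $\xi,\eta:\F_2^s\to\F_2^m$ satisfy
\begin{equation}\label{eq:seed}
 \mu\bigl((\xi+a)\cdot(\eta+b)\bigr)\le\lambda
 \qquad\text{for all }a,b\in\F_2^m.
\end{equation}
Let $k\ge7m$ be odd, and put $n=k+s+1$.  Then $n$ is odd, and every
sufficiently large odd integer arises in this way.

\subsection{The code}
With $\theta$ as in Lemma~\ref{lem:embed}, define
\[
 \alpha(v)=\theta\bigl(\xi(v),\eta(v)\bigr)\in\F_{2^k},
 \qquad v\in\F_2^s.
\]
For $w\in\F_{2^k}$, equation~\eqref{eq:polar} gives
\begin{equation}\label{eq:Fw}
 Q(\alpha(v)+w)=Q(w)+2F_w(v),\qquad
 F_w(v)=\xi(v)\cdot\eta(v)+\tr(w\alpha(v)).
\end{equation}
Because $\theta$ is linear, $\tr(w\alpha)=b\cdot\xi+a\cdot\eta$ for some
constant vectors $a$ and $b$.  Hence~\eqref{eq:seed} implies
\begin{equation}\label{eq:muFw}
 \mu(F_w)\le\lambda\qquad\text{for every }w\in\F_{2^k}.
\end{equation}

On $\Omega=\F_{2^k}\times\F_2^s$, define
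\begin{equation}\label{eq:G}
 G_\beta(X,v)=Q(\beta X)+2\tr\bigl(\beta X\alpha(v)\bigr),
 \qquad\beta\in\F_{2^k}.
\end{equation}
The first term is the usual Kerdock form.  The Gray image
$f_\beta=\Gamma(G_\beta)$ is a Boolean function in $n$ variables.  Put
\[
 \mathcal D=\{G_\beta+2\ell+j:\ \beta\in\F_{2^k},\
   \ell:\Omega\to\F_2\text{ linear},\ j\in\Z_4\}.
\]

\begin{lemma}[Coset structure]\label{lem:cosets}
The set $\mathcal D$ is a $\Z_4$-linear code.  For each $\beta$, the
Gray images of the words $G_\beta+2\ell+j$ form the coset
$f_\beta+\RM(1,n)$.
\end{lemma}
\begin{proof}
Every element of $\F_{2^k}$ has a unique square root, and
$\tr(\beta\beta'X^2)=\tr(\sqrt{\beta\beta'}\,X)$.
By~\eqref{eq:polar},
\begin{equation}\label{eq:add}
 G_{\beta+\beta'}=G_\beta+G_{\beta'}+2\tr\bigl(\sqrt{\beta\beta'}\,X\bigr).
\end{equation}
Thus $\mathcal D$ is closed under addition, and so it is $\Z_4$-linear.

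The low digit of $G_\beta$ is the linear function $\tr(\beta X)$.
By~\eqref{eq:gray-shift}, the choices $j=0,2$ add to $f_\beta$ exactly
the affine functions that do not involve the Gray coordinate $z$.  The
choices $j=1,3$ add exactly those that do.
\end{proof}

\subsection{The pairwise sums}
\begin{proposition}[Transfer of the Walsh bound]\label{prop:transfer}
If $\beta\ne\beta'$, then $\mu(f_\beta+f_{\beta'})\le\lambda$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cosets} and~\eqref{eq:gray-sum}, each Walsh
coefficient of $f_\beta+f_{\beta'}$ equals
$2\operatorname{Re}(\ii^jS)$, where $j\in\Z_4$ and
\[
 S=\sum_{X,v}\ii^{G_\beta(X,v)-G_{\beta'}(X,v)}(-1)^{\tr(aX)+\nu\cdot v}
\]
for some $a\in\F_{2^k}$ and $\nu\in\F_2^s$.

Put $d=\beta+\beta'\ne0$.  Applying~\eqref{eq:add} to $\beta=d+\beta'$
gives
\[
 G_\beta-G_{\beta'}=G_d+2\tr\bigl(\sqrt{d\beta'}\,X\bigr).
\]
Substitute $X'=dX$, and put $w=(a+\sqrt{d\beta'})/d$.  This element does
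not depend on $v$.  By~\eqref{eq:gauss} and~\eqref{eq:Fw},
\begin{align*}
 S&=\sum_v(-1)^{\nu\cdot v}\sum_{X'}
      \ii^{Q(X')}(-1)^{\tr((\alpha(v)+w)X')}\\
  &=(1+\ii)^k\sum_v(-1)^{\nu\cdot v}\,\ii^{-Q(\alpha(v)+w)}\\
  &=(1+\ii)^k\,\ii^{-Q(w)}\,W_{F_w}(\nu).
\end{align*}
Since $k$ is odd, the product of $(1+\ii)^k$ with any power of $\ii$ is
one of the numbers $2^{(k-1)/2}(\pm1\pm\ii)$.  The factor $W_{F_w}(\nu)$
is real.  Using~\eqref{eq:muFw}, we conclude that
\[
 |2\operatorname{Re}(\ii^jS)|=2^{(k+1)/2}|W_{F_w}(\nu)|
 \le\lambda\,2^{(k+1+s)/2}=\lambda\,2^{n/2}.\qedhere
\]
\end{proof}

\subsection{The main theorem and a consequence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:schmidt}, there is a function $\varphi_0$ in an odd
number of variables with $\mu(\varphi_0)\le1+\varepsilon/2$.
Theorem~\ref{thm:stable}, with $\delta=\varepsilon/2$, gives $s$, $m$,
$\xi$ and $\eta$ satisfying~\eqref{eq:seed} with
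$\lambda=1+\varepsilon$.  These data depend only on $\varepsilon$.

Let $n$ be odd, with $n\ge7m+s+1$ and $2^{n/2}>1+\varepsilon$.  Put
$k=n-s-1$ and $\mathcal C=\Gamma(\mathcal D)$.  By
Lemma~\ref{lem:cosets}, $\mathcal C$ is the union of the cosets
$f_\beta+\RM(1,n)$, and it contains $\RM(1,n)$ because $f_0=0$.  By
Proposition~\ref{prop:transfer} and~\eqref{eq:nl}, cosets with different
indices are at distance at least
\[
 2^{n-1}-(1+\varepsilon)2^{n/2-1}>0.
\]
Distinct words in one coset are at distance at least $2^{n-1}$.  This
proves the distance bound and shows that
$|\mathcal C|=2^k\cdot2^{n+1}=2^{2n-s}$.

Now fix $1<\lambda<\sqrt3$.  Taking $\varepsilon=\lambda-1$ gives
$K(n,\lambda)\ge2^{n-s-1}$ for large odd $n$.  The Kerdock code gives
$K(n,\lambda)\ge2^{n-1}$ for even $n$.  Lemma~\ref{lem:upper} gives
$K(n,\lambda)=O(2^n)$ in both cases.
\end{proof}

One can therefore adjoin any $o(2^n)$ suitably chosen cosets to
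$\RM(1,n)$ without changing the two leading terms of its covering
radius, and with a minimum distance that has the same two terms.

\begin{corollary}[Packing at the covering radius]\label{cor:covering}
Let $K_n\ge2$ be integers with $K_n=o(2^n)$.  There are unions
$\mathcal C_n$ of $K_n$ cosets of $\RM(1,n)$, for all large $n$, whose
minimum distance and covering radius are both
\[
 2^{n-1}-(1+o(1))\,2^{n/2-1}.
\]
\end{corollary}
\begin{proof}
For each fixed $\lambda>1$, Theorem~\ref{thm:main} gives
$K(n,\lambda)\ge K_n+1$ for large $n$.  The same then holds along some
sequence $\lambda_n\to1$.  Take $K_n+1$ corresponding cosets, and let
$\mathcal C_n$ be the union of all but one.  Its minimum distance is at
least $2^{n-1}-\lambda_n2^{n/2-1}$.  The omitted coset gives the same
lower bound for its covering radius.  Since $\mathcal C_n$ properly
contains a coset of $\RM(1,n)$, both quantities are at most
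$\rho(\RM(1,n))\le2^{n-1}-2^{n/2-1}$.
\end{proof}

\section{Conclusion}
For each fixed $\lambda$ between $1$ and $\sqrt3$, we have found the
order of the largest family of cosets of $\RM(1,n)$ at mutual distance
at least $2^{n-1}-\lambda2^{n/2-1}$:
\[
 \boxed{K(n,\lambda)=\Theta(2^n)\qquad(1<\lambda<\sqrt3).}
\]
The factor $\sqrt2$ that separates Gold's family from Kerdock's can thus
be brought arbitrarily close to one, at the price of a constant factor
in the number of cosets.

The argument applies to any starting function.  By
Theorem~\ref{thm:stable} and Proposition~\ref{prop:transfer}, one
function $\varphi_0$ in odd dimension gives $K(n,\lambda)=\Omega(2^n)$
for every $\lambda>\mu(\varphi_0)$.  For example, a nine-variable
function of nonlinearity $242$ and the choice $e=7$ give this bound at
$\lambda=1.33$ without Schmidt's theorem.

Our result is asymptotic.  It determines no further exact value of
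$\rho(\RM(1,n))$, and the integer $s$ that it supplies is very large.
It also leaves open the best constant.  As $\lambda$ decreases to $1$,
the upper bound of Lemma~\ref{lem:upper} for $2^{-n}K(n,\lambda)$ tends
to $1/2$, whereas our lower bound for odd $n$ tends to zero.

\end{document}
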